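# Absence of recurrence after periodic multi-soliton fission in the semiclassical defocusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cosine wave governed by the defocusing nonlinear Schrödinger equation with small dispersion $\epsilon$ breaks into dark solitons. It has been predicted to nearly recur at a time of order $\epsilon^{-1/2}$. We prove that this recurrence disappears as $\epsilon\to0$. Along every sequence of times that tends to infinity and is bounded by a power of $1/\epsilon$, the intensity converges weakly to a constant. The first return time therefore exceeds every power of $1/\epsilon$ once bounded times are excluded, which we also do. In addition, we determine the limiting soliton velocities with collisions included. They exceed the free velocities at leading order.

## I. Introduction

Zabusky and Kruskal [2] explained Fermi–Pasta–Ulam recurrence through the Korteweg–de Vries (KdV) equation: a harmonic wave splits into solitons, which later realign. Deng, Li, Biondini and Trillo [1] studied the same mechanism for the defocusing nonlinear Schrödinger (NLS) equation,
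$$i\epsilon q_t+\epsilon^2q_{xx}-2|q|^2q=0,\qquad q(x,0)=\cos x. \tag{1}$$
They located the centers $k_n$ of the narrow spectral bands by a formal WKB analysis. Neglecting collisions, they assigned the speed $2|k_n|$ to the $n$-th soliton and predicted a near-recurrence at $t=\pi/\sqrt{2\epsilon}$. They measured its strength by
$$R(t)=1-\big\||q(\cdot,t)|-|\cos x|\big\|\big/\|\cos x\|, \tag{2}$$
where $\|\cdot\|$ is the norm of $L^2(-\pi,\pi)$. Their simulations showed $R$ deteriorating like $\epsilon^{1/4}$, which they left unexplained.

Our main result is the following.

**Theorem 1.** (a) *Fix $K>0$. Let $\epsilon\to0$, and let $t=t(\epsilon)$ satisfy $|t|\to\infty$ and $|t|\le\epsilon^{-K}$. Then $|q(\cdot,t)|^2\to\frac12$ weakly in $L^2$, and $0.21<R(t)<0.56$ for small $\epsilon$.*

(b) *For every $\delta>0$ there is $\eta>0$ such that, for every $K$ and all sufficiently small $\epsilon$,*
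$$R(t)\le1-\eta\qquad\text{whenever }\ \delta\le|t|\le\epsilon^{-K}.$$

For fixed $\epsilon$ the solution is almost periodic in time [3], so it does return. Theorem 1 shows that the return takes longer than any power of $1/\epsilon$. At the time predicted in [1], $R$ tends neither to one nor to zero.

The proof requires the exact velocity $V_n$ of the angle variable attached to the $n$-th band, defined in Sec. III.1. For $|k|,|s|<1$ put
$$\begin{gathered}g_0(k)=\frac1\pi\int_0^\pi(\cos^2x-k^2)_+^{1/2}dx,\qquad \rho(k)=\frac2\pi|k|\,\mathbf K(k),\\ G_0(k,s)=\log\frac{1-ks+\sqrt{(1-k^2)(1-s^2)}}{|k-s|},\end{gathered} \tag{3}$$
where $\mathbf K$ is the complete elliptic integral of the first kind with modulus $k$. We call $(-1,0)\cup(0,1)$ the *bulk*. Statements made in the bulk hold uniformly on its compact subsets as $\epsilon\to0$.

**Theorem 2.** *In the bulk, $V_n=V(k_n)+o(1)$. Here $V$ is the unique solution of*
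$$g_0(k)V(k)+\frac1\pi\int_{-1}^1G_0(k,s)\rho(s)V(s)\,ds=2k\sqrt{1-k^2} \tag{4}$$
*with $V\sqrt{1-k^2}$ bounded. The function $V$ is odd. On $(0,1)$ it is real-analytic and satisfies $V(k)>2k$. Moreover, $2<V'(0)<3\pi/4$.*

Weak small-dispersion limits at fixed times go back to Lax and Levermore [4]. Venakides [5] treated periodic KdV data, and Jin, Levermore and McLaughlin [6] treated the defocusing NLS equation on the line. Quastel and Rodriguez [7] recently covered all $L^2(\mathbb R)$ data for KdV. We know of no earlier result for (1) at times that grow like powers of $1/\epsilon$.

Equation (4) has the form of the soliton gas dispersion relations introduced by El [8] and developed for dark solitons in [9,10]. Tovbis and Wang [11] associated such gases with periodic potentials in the focusing case, and estimated the passage to the continuum under assumptions on the bands. Here (4) is derived for the solution of (1), together with the convergence of all finite differences of $V_n$. That convergence is what gives access to long times. The description of angle variables by harmonic measure is due to Sodin and Yuditskii [12]; see [13] for the NLS equation.

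Section II describes the spectrum. Section III treats the soliton phases and proves Theorem 2. Section IV proves Theorem 1, and Sec. V concludes. The technical lemmas are proved in the Appendix.

## II. The spectrum for small dispersion

### II.1 Monodromy matrix and Bloch solutions

The solution of (1) is smooth and global, and $q(x+\pi,t)=-q(x,t)$. Conservation of mass and energy gives
$$\|q\|^2=\pi,\qquad \|\epsilon q_x\|^2+\int_{-\pi}^\pi|q|^4dx=\pi\epsilon^2+\frac{3\pi}4. \tag{5}$$
In particular $\|q\|_\infty\le C\epsilon^{-1/2}$. The Lax pair is
$$\epsilon\phi_x=X\phi,\qquad \epsilon\phi_t=(2kX-i|q|^2\sigma_3+i\epsilon\sigma_3Q_x)\phi, \tag{6}$$
with $X=-ik\sigma_3+Q$ and $Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}$. We write $y=\operatorname{Im}k$.

Let $T$ be the transfer matrix from $x$ to $x+\pi$, and set
$$M=i\sigma_3T,\qquad \Delta(k)=\tfrac12\operatorname{tr}M,\qquad d(x,t,k)=(1,1)M(1,-1)^{\mathsf T}.$$
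The monodromy matrix over $2\pi$ is $-M^2$. A gauge transformation and a shift of $k$ by $\epsilon/2$ make $M$ the ordinary monodromy matrix of a $\pi$-periodic potential. The following standard facts [3] therefore apply.

- $\Delta$ does not depend on $x$ or $t$.
- The spectrum $E=\Delta^{-1}([-1,1])$ is real. It consists of bands $B_n$, $n\in\mathbb Z$, each containing one simple zero $k_n$ of $\Delta$.
- The zeros $\mu_j(x,t)$ of $d$ are simple. There is one in the closure of each gap, collapsed gaps included, and there are no others.

Put $x_0=-\pi/2$. At $(x_0,0)$ the matrix $T$ is symmetric, because $X$ is symmetric and even in $x$. With $a=\frac12\operatorname{tr}T$ and $b=T_{12}$, both real for real $k$, we have
$$d(x_0,0,k)=2i(a-b),\qquad a^2-b^2=1-\Delta^2. \tag{7}$$
Thus $d(x_0,0,\cdot)$ vanishes only at band edges.

For $k\in\Omega=\mathbb C\setminus E$, let $\phi_\pm$ be the Bloch solutions of (6) that decay as $x\to\pm\infty$, and let $f_\pm=\phi_{\pm,1}+\phi_{\pm,2}$. By (7) we may normalize $f_\pm(x_0,0,k)=1$. Then $f_\pm$ are holomorphic in $\Omega$. Diagonalizing $M$ and using the constancy of the Wronskian gives
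$$f_+f_-=d(x,t,k)/d(x_0,0,k). \tag{8}$$
The symmetry $\phi(k)\mapsto\sigma_1\overline{\phi(\bar k)}$ shows that $|f_\pm|$ are even in $y$, and that $|f_+|=|f_-|$ inside the bands.

For $y>0$ define $m_+=\phi_{+,1}/\phi_{+,2}$ and $m_-=\phi_{-,2}/\phi_{-,1}$. With $p_+=k-i\bar qm_+$ and $p_-=k+iqm_-$, we have
$$\epsilon\partial_x\log\phi_{+,2}=ip_+,\qquad \epsilon\partial_x\log\phi_{-,1}=-ip_-. \tag{9}$$

**Lemma 1** (Appendix A.1). *At every time:*

(a) $|m_\pm|\le\|q\|_\infty/(y+\|q\|_\infty)$.

(b) $|km_\pm|\le\|q\|_\infty+\epsilon\|q_x\|_\infty$ *if* $y\ge1+\|q\|_\infty$.

(c) $\|p_\pm-i\sqrt{y^2+|q|^2}\|_{L^1}\le Cy^{-2}\|\epsilon q_x\|$ *if* $k=iy$.

### II.2 Semiclassical analysis

For $y>0$, the quasimomentum and its classical counterpart are
$$p(k)=\frac1\pi\int_0^\pi p_+(x,0,k)\,dx,\qquad p_0(k)=\frac1\pi\int_0^\pi\sqrt{k^2-\cos^2x}\,dx,$$
where the root has positive imaginary part. Then $\Delta=\sin(\pi p/\epsilon)$, $\operatorname{Im}p>0$ and $|p-k|\le1$.

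On the real axis, $N=\operatorname{Re}p$ is continuous, odd and nondecreasing. It is constant on gaps and increases by $\epsilon$ across each band. We number the bands so that $N(k_n)=n\epsilon$.

Extend $g=\operatorname{Im}p$ evenly in $y$. It is subharmonic and vanishes on $E$. Its Riesz measure $\frac1{2\pi}\nabla^2g$ is $dN/\pi$. Define $g_0$ and $N_0$ from $p_0$ in the same way. This agrees with (3), and $N_0'=\rho$ on $(-1,1)$.

We write $O(\epsilon^\infty)$ for errors smaller than every power of $\epsilon$.

**Lemma 2** (Appendix A.2). (a) *$p\to p_0$ for $y>0$, and $N\to N_0$. Uniformly for real $s$,*
$$g(s)\le g_0(s)+o(1),\qquad g(s)\le C(1+|s|)^{-3}.$$

(b) *On each compact bulk interval, $k_n=\kappa_\epsilon(n\epsilon)+O(\epsilon^\infty)$, where $\kappa_\epsilon\to N_0^{-1}$ in $C^\infty$. Also*
$$\gamma_n:=-\epsilon\log(|B_n|/4)=\pi g_0(k_n)+o(1).$$

(c) *In the bulk, $d(x_0,0,\cdot)$ has an even number of zeros on each band.*

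Part (b) confirms the band positions, and the exponential order of the band widths, found formally in [1].

## III. Effective solitons

### III.1 Exact phases

Let $G$ be the Green function of $\Omega$, extended by zero on $E$. Let $\omega(s,\cdot)$ be harmonic measure, with $\omega(s,\cdot)=\delta_s$ for $s\in E$. For a signed measure $\lambda$ on the closures of the gaps, write $G\lambda=\int G(s,\cdot)\,d\lambda(s)$. Its Riesz measure is $\hat\lambda-\lambda$, where $\hat\lambda=\int\omega(s,\cdot)\,d\lambda(s)$.

**Lemma 3** (Appendix A.3). *For real $s$ and $|y|\ge2$ we have $G(s,k)\le Cg(s)$, with an absolute constant $C$. The integral of $|G\lambda|$ over any horizontal unit segment off the real axis is at most $C\int g\,d|\lambda|$.*

We use two such potentials. For both, $\int g\,d|\lambda|=O(1)$, by Lemma 2(a) and the bound $|N(s)-s|\le1$.

The first is $D=G\lambda$ with $d\lambda=\frac2\pi N\,ds$ on the gaps. Set
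$$h=\operatorname{Im}(2kp)+D\qquad(y\ge0), \tag{10}$$
and extend $h$ evenly. The first term has Riesz measure $\frac2\pi(N\,ds+s\,dN)$. Hence $h$ is harmonic in $\Omega$ and vanishes on $E$. By Lemmas 1(b) and 3, $h=\operatorname{Im}2k^2+O(1)$ for $y\ge2$. Thus $h$ is the imaginary part of the usual quasienergy.

We define $V_n$ by writing the Riesz mass of $h$ on $B_n$ as $\epsilon V_n/\pi$. Since $h$ is odd under $k\mapsto-\bar k$, we have $V_{-n}=-V_n$.

For the second potential, let $\tau_j=1$ if $f_+(\mu_j)=0$ and $\tau_j=-1$ if $f_-(\mu_j)=0$. By (8), exactly one of these holds when $\mu_j\in\Omega$. If $\mu_j\in E$, take $\tau_j=1$. Define
$$U=\frac\epsilon2\sum_j\tau_jG(\mu_j,\cdot),\qquad A_n=\frac12\sum_j\tau_j\,\omega(\mu_j,B_n),\qquad H=\frac\epsilon2\log\Big|\frac{f_-}{f_+}\Big|.$$

**Lemma 4** (Appendix A.3). *For all $x$ and $t$,*
$$H=(x-x_0)g+th+U. \tag{11}$$
*For bulk bands and small $\epsilon$, again for all $x$ and $t$,*
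$$A_n\equiv-(x-x_0+V_nt)/\pi\pmod 1. \tag{12}$$

So the $n$-th phase moves with speed exactly $|V_n|$, collisions included.

### III.2 Structure near a narrow band

Let $\ell_n(z)$ be the average of $\log|z-s|$ over the arcsine measure of $B_n$. It is harmonic off $B_n$ and equals its minimum $\log(|B_n|/4)$ on $B_n$. Put $\beta_n=-\epsilon\ell_n/\gamma_n$.

In the bulk, $0<\beta_n\le1$ on the disc $|z-k_n|\le\epsilon^2$. Also $\beta_n=1$ on $B_n$, and $\beta_n=o(1)$ on the boundary circle. We say that $\mu_j$ is *attached* to $B_n$ if $|\mu_j-k_n|<\epsilon^2$, and we set
$$\xi_n=\frac12\sum_{\mu_j\text{ attached to }B_n}\tau_j\beta_n(\mu_j).$$

**Lemma 5** (Appendix A.4). *Fix $y\ge2$, and let $x,t$ depend arbitrarily on $\epsilon$. Every sequence $\epsilon\to0$ has a subsequence along which $h$, $U$ and $G(\cdot,iy)$ converge in $L^1_{\rm loc}$. Their limits $h_0$, $U_0$ and $\mathcal G$ are continuous near the bulk, and in the bulk*
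$$V_n=\frac{h_0(k_n)}{g_0(k_n)}+o(1),\qquad A_n=\frac{U_0(k_n)}{\pi g_0(k_n)}+\xi_n+o(1), \tag{13}$$
$$G(z,iy)=\mathcal G(k_n)\big(1-\beta_n(z)\big)+o(1)\qquad\text{for }|z-k_n|\le\epsilon^2. \tag{14}$$
*Moreover, with $\partial c_n=(c_{n+1}-c_n)/\epsilon$, every difference $\partial^jV_n$ is bounded in the bulk.*

### III.3 Velocities of the effective solitons

We now prove Theorem 2. Take a subsequence as in Lemma 5 and put $V=h_0/g_0$, which is odd. By (13), $h_0$ has Riesz density $\rho V/\pi$ in the bulk. If $D_0$ denotes the limit of $D$, then $V=2k+D_0/g_0$.

*The integral equation.* The kernel $G_0$ is the Green function of $\Omega_0=\mathbb C\setminus E_0$, where $E_0=\mathbb R\setminus(-1,1)$. Fix a nonreal $k$. The function $G(\cdot,k)-G_0(\cdot,k)$ is subharmonic and bounded above in $\Omega_0$. It is uniformly $o(1)$ on $E_0$, by Lemmas 2(a) and 3 and Harnack's inequality. Hence $G(\cdot,k)\le G_0(\cdot,k)+o(1)$.

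Since $|N_0|\le1$ on $(-1,1)$, dominated convergence gives
$$|D_0(k)|\le\frac2\pi\int_{-1}^1G_0(s,k)\,ds=2\operatorname{Im}\big(\sqrt{k^2-1}-k\big),\qquad y>0.$$
From $\sin^2x\le x^2$ we get $g_0\ge(1-k^2)/2$ on $(-1,1)$. Therefore $|V-2k|\le4(1-k^2)^{-1/2}$, and $\rho V\in L^{3/2}$. It follows that
$$h_0-\operatorname{Re}\big(2k\sqrt{1-k^2}\big)+\frac1\pi\int_{-1}^1G_0(k,s)\rho V\,ds$$
is bounded and harmonic in $\Omega_0\setminus\{0\}$, and tends to zero on $E_0$. It therefore vanishes, which is (4).

The difference $W$ of two solutions satisfies
$$\int g_0\rho W^2+\frac1\pi\iint G_0(k,s)\,(\rho W)(k)\,(\rho W)(s)\,dk\,ds=0.$$
Green energies are nonnegative, so $W=0$. In particular, $V$ does not depend on the subsequence.

*Comparison with $2k$.* Reflection in the imaginary axis and the maximum principle give $G(s,k)\ge G(-s,k)$ for $s>0$ and $\operatorname{Re}k>0$. Since $N$ is odd and nondecreasing, $D_0\ge0$ in the right half-plane. On $(0,1)$ the Riesz density of $D_0$ is
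$$\big[\rho\,(V-2s)-2N_0\big]/\pi. \tag{15}$$
If $V(s)=2s$ at some $s\in(0,1)$, this density is negative near $s$. Then $D_0$ is superharmonic and nonconstant near a point where it is minimal, which is impossible. Hence $V(s)>2s$.

*The slope at zero.* For $0<k,s<1$ we have
$$0\le G_0(k,s)-G_0(k,-s)\le\log\Big|\frac{s+k}{s-k}\Big|.$$
Divide (4) by $k$ and let $k\to0^+$. Since $\rho V=O(s)$, the range $|s|<2k$ contributes $O(k)$. Dominated convergence applies to the rest. Using $g_0(0)=2/\pi$, we find
$$V'(0)=\pi-\int_0^1\frac{\sqrt{1-s^2}}s\rho V\,ds<\pi-\frac4\pi\int_0^1s\sqrt{1-s^2}\,\mathbf K(s)\,ds=\frac{3\pi}4.$$
The density (15) is thus $(V'(0)-3+o(1))s^2/\pi<0$ for small $s>0$. So $D_0$ is positive and superharmonic in a small right half-disc. Hopf's lemma gives $D_0(s)\ge cs$, and hence $V'(0)>2$.

*Regularity.* Put $v=V\circ N_0^{-1}$. By Lemma 5 and the Arzelà–Ascoli theorem, $v$ is smooth and, in the bulk,
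$$\partial^jV_n=v^{(j)}(n\epsilon)+o(1)\qquad\text{for every }j. \tag{16}$$
Hence $h_0$ is smooth up to $(0,1)$ from above. There it satisfies $\partial_yh_0=(\rho/g_0)h_0$, and $\rho/g_0$ is real-analytic.

We use Lewy's reflection argument. Write $h_0=\operatorname{Im}\Phi$ with $\Phi$ holomorphic for $y>0$. Then $\Phi'+i(\rho/g_0)\Phi$ is imaginary on $(0,1)$, so it continues analytically across this interval. Solving the linear differential equation continues $\Phi$ as well. Thus $V$ is real-analytic on $(0,1)$. ∎

We record one consequence. Since $N_0(k)\sim k^2/2$, we have $v(s)\sim V'(0)\sqrt{2s}$ as $s\to0^+$. So $v$ is analytic and not a polynomial on $(0,N_0(1))$. Therefore *every derivative of $v$ has only isolated zeros there*.

## IV. Absence of recurrence of initial conditions

### IV.1 Dephasing of the solitons

Let $t$ be as in Theorem 1(a). We use the following form of van der Corput's method [14].

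**Lemma 6** (Appendix A.5). *Let $j\ge1$, $|L|\to\infty$ and $L=O(\epsilon^{-j/2})$. Let $\theta_n$ be real. Suppose that, uniformly near a compact interval $J$,*
$$\partial^r\theta_n=L\big(v^{(r)}(n\epsilon)+o(1)\big),\qquad 1\le r\le j+1,$$
*where $v$ is smooth and none of these derivatives vanishes. Then $\epsilon\sum_{n\epsilon\in J}e^{i\theta_n}\to0$.*

Take $\theta_n=2ltV_n$, with $l$ a nonzero integer, and take $j\ge2K$. By (16), the lemma applies outside arbitrarily small neighborhoods of the isolated zeros of $v',\dots,v^{(j+1)}$. Those neighborhoods contribute at most their total length.

By Weyl's criterion, the numbers $tV_n/\pi$ become equidistributed modulo one as $k_n$ ranges over any compact bulk interval.

### IV.2 Long times

We prove Theorem 1(a). Fix $x$ and $y\ge2$. We first show that
$$U(x,t,iy)\to0. \tag{17}$$

Pass to a subsequence as in Lemma 5. Equations (12) and (13) give
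$$\xi_n\equiv-\frac1\pi\Big(x-x_0+V_nt+\frac{U_0(k_n)}{g_0(k_n)}\Big)+o(1)\pmod 1. \tag{18}$$
Since $U_0/g_0$ is continuous, the $\xi_n$ are also equidistributed modulo one on every compact bulk interval.

A band with no attached point has $\xi_n=0$, so there are only $o(1/\epsilon)$ such bands in the interval. There is one $\mu_j$ per gap, and it is attached to at most one band. Hence attachment is a bijection between points and bands, apart from $o(1/\epsilon)$ exceptions.

For a matched pair we have $0<|\xi_n|\le\frac12$, and (14) becomes
$$\tau_jG(\mu_j,iy)=\mathcal G(k_n)(\operatorname{sgn}\xi_n-2\xi_n)+o(1).$$
The function $\operatorname{sgn}\xi-2\xi$ has mean zero on $[-\frac12,\frac12]$, and $\mathcal G$ is continuous. Each exceptional point contributes $O(\epsilon)$ to $U$. Thus the points with $\delta\le|\mu_j|\le1-\delta$ contribute $o(1)$ in total.

By Lemma 3, the remaining points contribute at most $C\epsilon\sum g(\mu_j)$. By Lemma 2(a), the upper limit of this sum is at most $C\int g_0\,dN_0$, taken over the remaining range. That integral tends to zero with $\delta$. This proves (17).

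Next, Eq. (9), Lemma 1(a) and $\|q\|_\infty\le C\epsilon^{-1/2}$ give, for fixed $k$ with $y>0$ and uniformly in $t$,
$$H(x,t,k)-H(x_0,t,k)=\frac12\int_{x_0}^x\operatorname{Im}(p_++p_-)\,dx'+O(\epsilon\log\tfrac1\epsilon). \tag{19}$$
Combining (11), (17), (19) and Lemma 1(c), we obtain
$$\int_{x_0}^x\sqrt{y^2+|q|^2}\,dx'=(x-x_0)g_0(iy)+O(y^{-2})+o(1).$$
Now use (5) and the expansions
$$\sqrt{y^2+|q|^2}=y+\frac{|q|^2}{2y}+O\Big(\frac{|q|^4}{y^3}\Big),\qquad g_0(iy)=y+\frac1{4y}+O(y^{-3}).$$
They yield
$$\limsup_{\epsilon\to0}\Big|\int_{x_0}^x\big(|q|^2-\tfrac12\big)dx'\Big|\le\frac Cy.$$
Let $y\to\infty$. Since $x$ is arbitrary and $|q|^2$ is bounded in $L^2$, the weak convergence follows.

It remains to bound $R$. Put $P=\int_{-\pi}^\pi|q\cos x|\,dx$, so that $(1-R)^2=2-2P/\pi$. The Cauchy–Schwarz and Hölder inequalities give
$$P^2\le4\int|q|^2|\cos x|\to8,\qquad P^2\int|q|^4\ge\Big(\int|q|^2|\cos x|^{2/3}\Big)^3.$$
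The last integral tends to $\sqrt\pi\,\Gamma(5/6)/\Gamma(4/3)>2.24$. By (5), every limit point of $P$ lies in $[2.18,2\sqrt2]$. Hence $0.21<R<0.56$ for small $\epsilon$. ∎

### IV.3 Bounded times

We prove Theorem 1(b). Part (a) covers $\epsilon^{-1}\le|t|\le\epsilon^{-K}$ with a bound independent of $K$, so it suffices to take $K=1$. If the claim fails, part (a) leaves only one possibility: along some sequence, $t\to t_*\ne0$ and $|q|\to|\cos x|$ in $L^2$.

In that case (5) and lower semicontinuity force $\|\epsilon q_x\|\to0$. By Lemma 1(c), Vitali's theorem and (19),
$$H(x,t,k)-H(x_0,t,k)\to L_x(k):=\operatorname{Im}\int_{x_0}^x\sqrt{k^2-\cos^2x'}\,dx',\qquad y>0.$$
Extend $L_x$ evenly, and pass to a subsequence on which $H(x_0,t,\cdot)\to H_*$. By (11) and Lemmas 3 and 5, $H_*$ is continuous near the bulk, and
$$H_*=t_*\operatorname{Im}2k^2+O(1)\qquad(y\ge2). \tag{20}$$

Put $\Lambda=(H_*+L_x)/(\pi g_0)$. Equation (18) reads $\xi_n\equiv-\Lambda(k_n)+o(1)$. On a compact bulk interval where $\Lambda\notin\mathbb Z$, every band therefore has an attached point, and all but $O(1)$ bands have exactly one. By (11) and (13), the Riesz mass of $H$ on such a band and its point is
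$$\epsilon\big(\Lambda+\xi_n-\tfrac12\operatorname{sgn}\xi_n+o(1)\big)=\epsilon\big(\lfloor\Lambda\rfloor+\tfrac12+o(1)\big).$$
So $H_*+L_x$ has Riesz density $\rho(\lfloor\Lambda\rfloor+\frac12)$ there. This is an analogue of the variational conditions in [4,5].

Fix $s\in(0,1)$, and let $x$ run through $|x|<\arccos s$. Then $\vartheta=L_x(s)/(\pi g_0(s))$ runs through $(0,1)$, while the Riesz density of $L_x$ near $s$ is always $\rho/2$. Thus the density of $H_*$ near $s$ equals
$$\rho\,\Big\lfloor\frac{H_*(s)}{\pi g_0(s)}+\vartheta\Big\rfloor$$
for every $\vartheta\in(0,1)$ that makes the argument a noninteger. This is possible only if $H_*(s)/(\pi g_0(s))$ is an integer $l$. By continuity, $l$ does not depend on $s$.

The function $H_*-\pi lg_0$ is then harmonic near $(0,1)$, even in $y$, and zero on $(0,1)$. It vanishes identically, so $H_*=O(|k|)$ at infinity. This contradicts (20). ∎

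## V. Conclusions

For small dispersion, collisions change the velocities of the solitons generated by a cosine at leading order. The soliton phases then equidistribute, and the intensity stays uniform in the weak sense on every polynomial time scale. The near-recurrences reported in [1] are therefore an effect of moderate $\epsilon$.

Our results are asymptotic and give no rate in $\epsilon$, so they do not conflict with those simulations. Theorem 2 does not cover solitons of fixed index $n$, for which $k_n\to0$, although Theorem 1 concerns the full solution. We have not determined the true order of the first return time, or whether $R$ has a limit in Theorem 1(a).

## Appendix

### A.1 The Riccati equation

We prove Lemma 1. Since $\epsilon(|\phi_1|^2-|\phi_2|^2)_x=2y|\phi|^2$, the function $m=m_+$ satisfies $|m|<1$. It is antiperiodic and solves
$$\epsilon m_x=-2ikm+q-\bar qm^2. \tag{21}$$

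(a) At a maximum of $|m|$, (21) gives $2y|m|\le\|q\|_\infty(1-|m|^2)\le2\|q\|_\infty(1-|m|)$.

(b) Differentiate (21) and evaluate at a maximum of $|m_x|$. This gives $(y-\|q\|_\infty)\|m_x\|_\infty\le\|q_x\|_\infty$. Substitution into (21) proves the claim.

(c) The right side of (21) vanishes at $m^0=-q/(y+\sqrt{y^2+|q|^2})$, and $|m^0_x|\le C|q_x|/y$. The difference $e=m-m^0$ satisfies
$$\epsilon e_x=[2y-\bar q(m+m^0)]e-\epsilon m^0_x.$$
The bracket has real part at least $y$. Multiplying by $\bar e$ and integrating over a period gives $y\|e\|\le\|\epsilon m^0_x\|$. Since $\|q\|^2=\pi$, the claim follows.

For $m_-$, replace $q(x)$ by $-\bar q(-x)$. ∎

### A.2 Positions, widths and parity of the bands

We begin with an observation. Suppose that $u\to u_0$ in $L^1$ on a disc. Suppose also that the Riesz measures $\varrho$ of $u$ lie on the real axis and have variation $O(\epsilon)$ on each interval of length $\epsilon$. Then $u_0$ is continuous and, locally uniformly,
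$$u(z)=u_0(z)+\int_{|s-z|<\epsilon^3}\log|z-s|\,d\varrho(s)+o(1). \tag{22}$$

To see this, write $u$ as a logarithmic potential plus a harmonic function. The measures converge weakly to a measure with bounded density, so the harmonic parts converge. The range $\epsilon^3\le|s-z|\le\delta$ contributes $O(\delta\log\frac1\delta+\epsilon\log\frac1\epsilon)$, and weak convergence handles the more distant part. The same bound allows the range of integration in (22) to be enlarged within $|s-z|\le\epsilon$.

*Proof of Lemma 2(a).* Lemma 1(c) at $t=0$ and Vitali's theorem give $p\to p_0$. Hence $g\to g_0$ in $L^1_{\rm loc}$, and $N\to N_0$. Since $g_0$ is continuous, Hartogs' lemma gives $g\le g_0+o(1)$ on compact sets.

For large real $k$ and $q=\cos x$, the function
$$\tilde m=\frac q{2ik}-\frac{\epsilon q_x}{(2ik)^2}+\frac{\epsilon^2q_{xx}-q^3}{(2ik)^3}$$
solves (21) up to $O(|k|^{-3})$. Change variables in the scattering problem by the periodic matrix
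$$(1-|\tilde m|^2)^{-1/2}\begin{pmatrix}1&\tilde m\\ \overline{\tilde m}&1\end{pmatrix}\in SU(1,1).$$
The new coefficient matrix has imaginary diagonal entries and off-diagonal entries $O(|k|^{-3})$. Since $g/\epsilon$ is the growth rate of solutions, $g(k)\le C|k|^{-3}$. This proves (a).

*Proof of Lemma 2(b).* As noted in [1], $f=\phi_1+\phi_2$ solves
$$-\epsilon^2f''+(\cos^2x-\epsilon\sin x)f=k^2f.$$
Its positive $2\pi$-periodic eigenvalues are the numbers $k_n^2$, $n\ge1$. Each is double, because $-M^2=I$ when $\Delta=0$.

We use the Bohr–Sommerfeld theorem to all orders [15]; see [16] for the decoupling of the wells. It concerns a compact interval of regular energies whose level sets consist of finitely many closed curves. In such an interval the spectrum equals, with multiplicity and up to $O(\epsilon^\infty)$, the disjoint union over the curves of the sets $\{\mathcal S_\epsilon\in2\pi\epsilon\mathbb Z\}$. Each $\mathcal S_\epsilon$ tends in $C^\infty$ to the action of its curve.

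Here there are two curves, both with action $2\pi N_0(k)$. Each set is $c\epsilon$-separated and each eigenvalue is double, so each set matches the $k_n$ one-to-one. Hence
$$\mathcal S_\epsilon(k_n)=2\pi\epsilon(n+n_\epsilon)+O(\epsilon^\infty)$$
for an integer $n_\epsilon$. Since $N\to N_0$, we have $\epsilon n_\epsilon\to0$. Inverting this relation gives $\kappa_\epsilon$.

The subharmonic functions $\epsilon\log|\Delta|\le\pi g$ tend to $\pi g_0$ off the real axis, and hence in $L^1_{\rm loc}$. By (22),
$$\epsilon\log|\Delta(k)|=\pi g_0(k_n)+\epsilon\log|k-k_n|+o(1),\qquad|k-k_n|\le\epsilon^2.$$
Both edges of $B_n$ therefore lie at distance $e^{-(\pi g_0(k_n)+o(1))/\epsilon}$ from $k_n$. This proves (b).

*Proof of Lemma 2(c).* We first show that $b\ne0$ in the bulk. If $b=0$, the transfer matrix $T$ from $-\pi/2$ to $\pi/2$ is unitary.

On the interval where $\cos x\ge|k|$, a solution $\phi=(z,\bar z)^{\mathsf T}$ satisfies
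$$\epsilon(\operatorname{Re}z^2)_x=2k\operatorname{Im}z^2+2|z|^2\cos x\ge2(\cos x-|k|)\operatorname{Re}z^2.$$
The transfer matrix across this interval thus has norm at least $e^{c/\epsilon}$.

On the two remaining intervals $X$ has imaginary eigenvalues, so $\|e^{LX}\|\le1+CL$ for $L>0$. Freeze the coefficients on steps of length $\epsilon L$, and let first $\epsilon\to0$ and then $L\to\infty$. This shows that the transfer matrices of these intervals, and their inverses, have norm $e^{o(1/\epsilon)}$. Hence $\|T\|\to\infty$, and $b\ne0$.

By (7), $a^2\ge b^2>0$ on $B_n$, so $ab$ has constant sign there. Also $a^2=b^2$ exactly at the edges. Thus $a-b$ vanishes at both edges or at neither. ∎

### A.3 Green potentials and phases

*Proof of Lemma 3.* The function $1-e^{-g}$ is positive and superharmonic in $\Omega$. It dominates its Green potential, so
$$g(s)\ge\frac1{2\pi}\iint_\Omega G(s,z)\,e^{-g}|\nabla g|^2\,dA(z).$$
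For $2\le\operatorname{Im}z\le3$, the bound $|p-k|\le1$ gives $g\le4$ and $|\nabla g|=|p'|\ge\frac12$. Harnack's inequality now gives the first claim on the line $y=2$. The maximum principle extends it to $y\ge2$.

The function $G|\lambda|$ is nonnegative and harmonic for $y>0$. Its value at height $3$ dominates its Poisson integral over any lower horizontal line. This proves the second claim. ∎

By the sub-mean-value property, the lemma also shows that the tails of $D$ and $U$ converge locally uniformly. So both are continuous near $E$ and vanish there.

*Proof of Lemma 4.* Fix $\epsilon,x,t$; constants in the proof of (11) may depend on them.

Near a band edge $e$, the ratio $f_-/f_+$ is meromorphic in $\sqrt{k-e}$ and has modulus one on the band. Hence $H$ tends to zero on all of $E$. The logarithmic singularities of $H$ and $U$ agree. Thus
$$Z=H-(x-x_0)g-th-U$$
is continuous, harmonic in $\Omega$, and zero on $E$. It follows that $|Z|$ is subharmonic in $\mathbb C$.

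Integrate (9) together with
$$\epsilon\partial_t\log\phi_{+,2}=2ik^2+i|q|^2+(2k\bar q-i\epsilon\bar q_x)m_+$$
and the corresponding equation for $\phi_{-,1}$. Lemma 1(a) gives $|H|\le C(1+|k|^2+|\log y|)$ for $y>0$. With Lemma 3 and the sub-mean-value property, this yields $|Z|\le C(1+|k|^2)$.

For large $y$, Lemma 1(b) gives $H=(x-x_0)y+t\operatorname{Im}2k^2+O(1)$. So $Z$ is bounded outside a horizontal strip, and by the Phragmén–Lindelöf principle it is bounded inside as well. A bounded subharmonic function on $\mathbb C$ is constant. Hence $Z=0$, which is (11).

Next take a circle in $\Omega$ that encloses only the band $B_n$ and avoids the $\mu_j$. By (8),
$$\frac{f_-}{f_+}=\frac{d(x,t,k)}{d(x_0,0,k)\,f_+^2}.$$
By Lemma 2(c), the winding number $\mathsf w$ of this ratio has the parity of the number of enclosed $\mu_j$. The Riesz mass of $H$ inside the circle is $\epsilon\mathsf w/2$. Comparing masses in (11) gives
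$$A_n+\frac{x-x_0+V_nt}\pi=\frac12\Big(\mathsf w+\sum_{\mu_j\text{ enclosed}}\tau_j\Big)\in\mathbb Z.$$
This is (12). ∎

### A.4 The discrete band equation

We prove Lemma 5. Take a disc whose diameter $I$ is a compact bulk interval. Let $u$ be bounded in $L^1$ near the closed disc, continuous near $E$, and zero on $E$. Suppose that its Riesz measure is $\nu-\lambda$, where $\nu$ lies on $E$ and has bounded variation, and $|\lambda|$ gives mass $O(\epsilon)$ to the closure of each gap.

Write $\nu(B_n)=\epsilon c_n$. Split $u$ into the potential of the bands and gaps that meet $I$ and a harmonic function $w$. Then $w$ and its derivatives are locally bounded, uniformly in $\epsilon$. Average the identity $u=0$ over the arcsine measure of $B_n$. Since the bands are exponentially narrow, we obtain, locally in the interior of $I$,
$$\gamma_nc_n=\epsilon\sum_{m\ne n}c_m\log|k_n-k_m|-\int\ell_n\,d\lambda+w(k_n)+O(\epsilon^\infty). \tag{23}$$

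*Bounds on the masses.* Suppose that $\nu\ge0$. Its variation is then automatically bounded, as one sees by testing against a cutoff function.

The sum in (23) is nonpositive. The integral is $O(1)$: the two adjacent gaps contribute $O(\gamma_n)$, and the others give a Riemann sum for a logarithm. Hence $c_n=O(1)$.

Apply this to $G(\cdot,iy)$, which is bounded near the disc by Lemma 3 and the maximum principle. Apply it also to $G|\lambda|$, for the two measures defining $D$ and $U$. It follows that $|\nu|(B_n)=O(\epsilon)$ for each of $G(\cdot,iy)$, $h$ and $U$.

*Limits.* Lemma 3 and the compactness of harmonic functions provide the convergent subsequences. Formula (22) applies to them, so the limits are continuous. Averaging (22) over $B_n$ gives
$$c_n=\frac{u_0(k_n)}{\pi g_0(k_n)}+\frac1\epsilon\int_{|s-k_n|<\epsilon^2}\beta_n\,d\lambda+o(1).$$
For $u=h$ and $u=U$, this is (13).

The function $G(z,iy)-\mathcal G(k_n)(1-\beta_n(z))$ is harmonic in $\{|z-k_n|<\epsilon^2\}\setminus B_n$ and vanishes on $B_n$. By (22) it is $o(1)$ on the circle. The maximum principle gives (14).

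*Finite differences.* For $u=g$ and $u=h$ we have $\lambda=0$, with $c_n=1/\pi$ and $c_n=V_n/\pi$, respectively. Put
$$\mathcal L_j=\log\big(\epsilon\max(|j|,1)\big),\qquad \Theta(s,s')=\log\frac{\kappa_\epsilon(s)-\kappa_\epsilon(s')}{s-s'}.$$
By Lemma 2(b), $\Theta$ is smooth uniformly in $\epsilon$, and (23) becomes
$$\tilde\gamma_nc_n=\epsilon\sum_mc_m\big[\mathcal L_{n-m}+\Theta(n\epsilon,m\epsilon)\big]+w(\kappa_\epsilon(n\epsilon))+O(\epsilon^\infty). \tag{24}$$
Here $\tilde\gamma_n=\gamma_n+\epsilon\log\epsilon+\epsilon\Theta(n\epsilon,n\epsilon)$ is bounded below by a positive constant.

Say that $c\in\mathcal H^r$ if $\epsilon\sum|\partial^jc_n|^2=O(1)$ for all $j\le r$, locally in the interior of $I$. We claim that if $c$ is bounded and lies in $\mathcal H^r$, then the right side of (24) lies in $\mathcal H^{r+1}$.

The terms with $\Theta$ and $w$ have bounded differences of every order. So does the part of the convolution that a smooth cutoff separates from $n$. It remains to treat $\epsilon\mathcal L*(\chi c)$, with $\chi$ a smooth cutoff. Its first difference is the convolution of $\chi c$ with
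$$\mathcal L_{j+1}-\mathcal L_j=\frac1{j+1/2}+O\Big(\frac1{1+j^2}\Big).$$
This convolution commutes with $\partial$ and is bounded on $\ell^2$, by the inequalities of Hilbert and Young. The claim follows.

Taking $c=1/\pi$ shows that $\tilde\gamma$ lies in every $\mathcal H^r$. By the discrete Sobolev inequality, all differences of $\tilde\gamma$, and hence of $1/\tilde\gamma$, are locally bounded. Taking $c=V_n/\pi$, induction on $r$ shows that $V_n$ lies in every $\mathcal H^r$. All its differences are therefore locally bounded. ∎

### A.5 Exponential sums

We prove Lemma 6 by induction on $j$, passing freely to subsequences.

Suppose first that $\epsilon L\to0$, as is always the case for $j=1$. The increments $\theta_{n+1}-\theta_n$ are monotone, of one sign, and of size comparable to $\epsilon|L|$. The Kusmin–Landau inequality [14] gives
$$\epsilon\Big|\sum_{n\epsilon\in J} e^{i\theta_n}\Big|\le C/|L|\to0.$$

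Suppose next that $\epsilon|L|\ge c>0$, and put $b=\lfloor\epsilon^{-1/2}\rfloor$. For a fixed integer $l\ne0$, the sequence $\theta_{n+lb}-\theta_n$ satisfies the hypotheses with $(j,L,v)$ replaced by $(j-1,\,lb\epsilon L,\,v')$. By induction,
$$\epsilon\sum_{n\epsilon\in J}e^{i(\theta_{n+lb}-\theta_n)}\to0.$$
For any fixed integer $l_0\ge1$,
$$\epsilon\sum_{n\epsilon\in J}e^{i\theta_n}=\epsilon\sum_{n\epsilon\in J}\frac1{l_0}\sum_{l=1}^{l_0}e^{i\theta_{n+lb}}+o(1).$$
By the Cauchy–Schwarz inequality, the upper limit of the modulus is at most $|J|/\sqrt{l_0}$. Let $l_0\to\infty$. ∎
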